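\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\opt{{\mathrm{opt}}}

\title{The Price of Merging Early in Stable Merge Sorts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Natural merge sorts start merging runs before they have seen the whole input.
We determine what this costs, measured against the optimal stable merge order
for the same input. Let $\gamma=(3-2\sqrt2)/4\approx0.0429$. We prove that any
block of runs can be merged down to a bounded number of runs at a loss of at
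most $\gamma+\epsilon$ per element, whatever precedes or follows the block.
The constant $\gamma$ is optimal.

For inputs with $n$ elements in $m$ runs, this gives a one-pass sort with stack
height $O(\sqrt m)$ whose merge cost exceeds the optimum by less than
$0.043\,n$. Conversely, every one-pass sort with stack height $o(m)$ exceeds the
optimum by $0.035\,n$ on some inputs, and by $0.014\,n$ even if it knows $n$.
We deduce that the best approximation ratio for stack height $O(k+\log n)$ is
$1+\Theta(1/\log k)$, and we improve the lower bound for $k$-aware sorts to
$1+\Omega(1/k)$.
\end{abstract}

\section{Introduction}

This paper asks how close a stable natural merge sort can come to the best
possible merge order. Such a sort splits its $n$ input elements into $m$ sorted
runs and merges adjacent runs until one is left. We use the cost model of Buss
and Knop~\cite{BussKnop}: a merge is charged the length of the run it produces,
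and the \emph{merge cost} is the total charge. Only run lengths matter, so an
input is a \emph{list} $S=\langle r_1,\ldots,r_m\rangle$ of positive integers.
We write $|S|$ for $\sum_i r_i$ and $\opt(S)$ for the least possible merge cost.
Logarithms have base~2.

An optimal merge order is an optimal alphabetic tree. Once all the run lengths
are known, it can be found in time $O(m\log m)$~\cite{HuTucker,GarsiaWachs}.
The sorts used in practice do not wait that long. They find runs from left to
right, keep a short stack, and merge as they go. Their analysis has mostly used
as its benchmark either $n\log m$ or the entropy bound
$n\mathcal H=\sum_i r_i\log(n/r_i)\le\opt(S)$~\cite{BarbayNavarro}. The leading
constant is $1.5$ for Timsort~\cite{BussKnop,AJNP} and less than $1.09$ for the
$\alpha$-merge sorts with $1.62\le\alpha\le2$~\cite{BussKnop}. It is $1$ for the
powersort of Munro and Wild~\cite{MunroWild}, which has merge cost at most
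$n\mathcal H+2n$, and for Jug\'e's adaptive Shivers sort~\cite{Juge}.

This settles the leading term. The entropy cannot settle the linear term,
because $\opt(S)-n\mathcal H$ itself varies between $0$ and nearly $2n$. We
therefore compare with $\opt(S)$ directly. The \emph{excess} of a sort on $S$ is
its merge cost minus $\opt(S)$. Its \emph{ratio} is the supremum, over inputs
with at least two runs, of its merge cost divided by $\opt(S)$.

Buss and Knop raised the question of approximating $\opt(S)$ with their
\emph{$k$-aware} sorts, which inspect and merge only the top $k$ stack entries.
Jug\'e~\cite{Juge} showed that the best ratio of a $k$-aware sort is between
$1+\Omega(1/(k\log k))$ and $1+O(1/\log k)$, and left its value open. These
results do not say whether a sort with a short stack can have excess $o(n)$.
We show that it cannot, and that the unavoidable excess is small. We consider
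two ways in which a sort may be forced to merge early.

\begin{definition}
A \emph{one-pass} sort pushes the runs onto a stack from left to right. Between
pushes, and after the last one, it may merge any adjacent stack entries. Its
choices may depend on all the lengths it has seen and on whether the input is
exhausted. It is not told $n$ unless we say so. Its \emph{height} is the largest
number of entries on the stack.

An \emph{$(N,h)$-blockwise} sort cuts the input into consecutive blocks of $N$
runs, the last possibly shorter. It merges each block down to at most $h$ runs,
by a deterministic rule that sees only that block. It then finishes in any way
it likes.
\end{definition}

The $k$-aware sorts are one-pass, and powersort is a one-pass sort that is
told~$n$. Blockwise sorts model processors that work on their shares of the
input without communicating. Throughout the paper,
\begin{equation}\label{eq:gamma}
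  \gamma ~=~ \frac{3-2\sqrt2}{4} ~\approx~ 0.04289 .
\end{equation}
Table~\ref{tab:bounds} summarizes our bounds.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lcc}
Excess & Upper bound & Lower bound \\ \hline
Blockwise, $1\ll h\ll N$
  & $\gamma n$ [Theorem~\ref{thm:sorts}]
  & $\gamma n$ [Theorem~\ref{thm:blockLower}] \\
One-pass, height $o(m)$
  & $\gamma n$ [Theorem~\ref{thm:sorts}]
  & $7n/198$ [Theorem~\ref{thm:onepassLower}] \\
One-pass, height $o(m)$, told $n$
  & $\gamma n$ [Theorem~\ref{thm:sorts}]
  & $n/69$ [Theorem~\ref{thm:onepassLower}] \\[2ex]
Ratio minus one & Upper bound & Lower bound \\ \hline
One-pass, height $O(k+\log n)$
  & $O(1/\log k)$ [Theorem~\ref{thm:simple}]
  & $\Omega(1/\log k)$ [Theorem~\ref{thm:ratioLower}] \\
$k$-aware, any height
  & $O(1/\log k)$ \cite{Juge}
  & $\Omega(1/k)$ [Theorem~\ref{thm:ratioLower}]
\end{tabular}
\end{center}
\caption{Worst-case bounds for the best sort in each class. The first three
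lines hold up to $\epsilon n$, for any fixed $\epsilon>0$. Note that
$7/198\approx0.03535$.}
\label{tab:bounds}
\end{table}

The main result is Theorem~\ref{thm:main}. It says that a block can be merged
down to a bounded number of runs so as to lose at most $\gamma+\epsilon$ per
element in every context at once. Theorem~\ref{thm:blockLower} shows that
$\gamma$ cannot be lowered.

Some loss is inevitable because depths in a merge tree are integers. Whether
runs of length $2$ belong at the same depth as runs of length $3$, or one level
lower, depends on the input as a whole. Merging them fixes their relative depth
for good. The remedy is to hedge, by preparing different parts of the block for
different continuations. The constant $\gamma$ is the value of the resulting
game.

Not every line of the table is tight. We locate the constant for one-pass sorts
only between $0.035$ and $0.043$, and our upper bound needs height
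$O(\sqrt m)$. For $k$-aware sorts of unrestricted height we narrow Jug\'e's gap
but do not close it. The constants hidden in Theorem~\ref{thm:main} are far too
large for practical use.

Several of our tools are old. Describing alphabetic trees by dyadic intervals
goes back to Gilbert and Moore~\cite{GilbertMoore}, and it underlies Mehlhorn's
bisection method~\cite{Mehlhorn} and powersort. Treating stretches of light
weights separately is a standard step in offline approximations of search
trees~\cite{Larmore,LLS}. Attaching a Lagrange multiplier to Kraft's inequality
is standard in source coding. Our lower bounds, like those in~\cite{Juge}, use
two inputs with a common prefix. For trees with no order constraint, Kirkpatrick
and Przytycka~\cite{KP} gave a parallel construction with error below $0.172$
per element.

The paper is organized as follows. Section~\ref{sec:layouts} introduces layouts
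and, as a warmup, proves a simple upper bound. Section~\ref{sec:lower} proves the
lower bounds. Section~\ref{sec:hedged} proves the sharp upper bound and does not
depend on Section~\ref{sec:lower}. Section~\ref{sec:conclude} lists open
questions.

\section{Layouts and a simple upper bound}\label{sec:layouts}

A \emph{cell of depth $d$} is an interval $[i2^{-d},(i+1)2^{-d})$, where
$i,d\in\mathbb Z$. Every interval of width $w$ contains a cell of width greater
than $w/4$. A \emph{layout} of a list assigns disjoint cells to its runs, in
left-to-right order. If the $i$-th run gets depth $d_i$, the \emph{cost} of the
layout is $\sum_i r_id_i$.

A merge tree gives a layout in $[0,1)$ with the same cost. Conversely, a layout
in $[0,1)$ determines a subtree of the binary tree of cells. Contracting its
unary nodes gives a merge tree that costs no more. Hence $\opt(S)$ is the least
cost of a layout of $S$ in $[0,1)$. Also, if a list $B$ is laid out in an
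interval of width $w$, then $\sum_i2^{-d_i}\le w$, and concavity of the logarithm
gives
\begin{equation}\label{eq:gibbs}
  \sum_i r_id_i ~\ge~ \sum_i r_i\log\frac{|B|}{r_i} + |B|\log\frac1w .
\end{equation}

\begin{definition}
A \emph{reduction} of a list $B$ is a sequence of merges of adjacent runs
of~$B$. If it has merge cost $c$ and produces the list $B'$, its \emph{loss} is
\[
  \sup_{L,R}\,\bigl(c+\opt(LB'R)-\opt(LBR)\bigr).
\]
Here $L$ and $R$ range over all lists, including the empty one, and
juxtaposition denotes concatenation.
\end{definition}

\begin{lemma}\label{lem:add}
Suppose a sort reduces some disjoint blocks of its input and then merges the
resulting list optimally. Its excess is at most the sum of the losses of the
reductions.
\end{lemma}

\begin{proof}
Perform the reductions one at a time, and track the cost so far plus $\opt$ of
the current list. This quantity starts at $\opt(S)$ and ends at the merge cost of
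the sort. Each reduction raises it by at most its loss.
\end{proof}

The next theorem gives a ratio of the same order as Jug\'e's $k$-aware
sorts~\cite{Juge}. We include a short proof with an explicit bound on the height.

\begin{theorem}\label{thm:simple}
For each $k>4$ there is a one-pass sort with height at most $2k+\log n+1$ and
ratio at most $1+6/(\log k-2)$.
\end{theorem}

\begin{proof}
To the run in array positions $[t-r,t)$, assign a widest cell contained in that
interval. Its width is greater than $r/4$. When $t$ elements have been read, let
$\sigma$ be the largest power of two that is at most $t/k$. Call a cell
\emph{closed} if it lies in $[0,t)$ and has width at most $\sigma$. Closed cells
stay closed. After each push, the sort completes the merging of the runs assigned
inside each closed cell, following the binary tree of cells. When the input ends,
it merges the stack optimally.

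There are at most $2k+\log n$ maximal closed cells. Just before a push, each stack
entry either is the only entry inside one of these cells or is an original run
whose cell contains one of them. This proves the bound on the height.

Let $B$ be a block of at least two runs that has become a single entry before the
final phase. Its cells lie in an interval of width $|B|$, which is covered by two
cells of width less than $2|B|$. So a run of length $r$ in $B$ has taken part in
at most $1+\log(8|B|/r)$ merges. The reduction therefore costs at most
$\sum_ir_i\log(|B|/r_i)+4|B|$.

Now take an optimal layout of $LBR$, and suppose $B$ spans an interval of
width~$w$. The merged run can be placed in this interval at cost at most
$|B|(\log(1/w)+2)$. By~(\ref{eq:gibbs}), the loss is at most $6|B|$.

Let $W$ be the total length of all such blocks. Their runs are shorter than
$4n/k$, so $\opt(S)\ge n\mathcal H\ge W(\log k-2)$. By Lemma~\ref{lem:add}, the
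excess is at most $6W$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We prove three lower bounds. For randomized sorts, merge cost means expected
merge cost.

\begin{theorem}\label{thm:blockLower}
For every $\epsilon>0$ there is a $\delta>0$ such that every $(N,h)$-blockwise
sort with $h\le\delta N$ has excess at least $(\gamma-\epsilon)n$ on arbitrarily
long inputs.
\end{theorem}

\begin{theorem}\label{thm:onepassLower}
Every one-pass sort of height $o(m)$, even a randomized one, has excess at least
$(7/198-o(1))n$ on an infinite family of inputs. If the sort is told $n$, the
same holds with $1/69$ in place of $7/198$.
\end{theorem}

\begin{theorem}\label{thm:ratioLower}
Let $k\ge2$, and consider one-pass sorts that are told $n$.
\begin{itemize}
\item[\rm (a)] Fix $0<\delta<1$. A sort of height at most $k\,n^{1-\delta}$, even
a randomized one, has ratio $1+\Omega(1/\log k)$.
\item[\rm (b)] A deterministic sort that merges only among the top $k$ stack
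entries has ratio at least $1+1/(4140\,k)$, whatever its height.
\end{itemize}
\end{theorem}

Part~(a) shows that Theorem~\ref{thm:simple} is optimal. In other words, a stack
of height $O(k+\log n)$, or even $O(k\log n)$, allows ratio $1+\epsilon$ only if
$k$ is exponential in $1/\epsilon$.

\subsection{Lower bounds --- preliminaries}

Fix an integer $D$. For $\mu>0$ and integers $e$, let
$f_\mu(r,e)=re+\mu2^{-e}$. This is convex in~$e$, and $e$ minimizes it exactly
when $r\le\mu2^{-e}\le2r$. The \emph{$\mu$-penalty} of a run of length $r$ at
depth $D+e$ is
\[
  f_\mu(r,e)-\min_{e'\in\mathbb Z}f_\mu(r,e').
\]
Call a list \emph{$(\mu,z)$-tight} if it has a layout in $[0,1)$ in which every
$\mu$-penalty is zero and the cells have total width at least $1-z2^{-D}$.

\begin{lemma}\label{lem:penalty}
If a merge tree for a $(\mu,z)$-tight list has excess $E$, then its total
$\mu$-penalty is at most $E+\mu z$.
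\end{lemma}

\begin{proof}
Let the depths be $D+e_i$ in the tree and $D+e_i^*$ in the tight layout. The total
penalty is
\[
  \sum_i r_i(e_i-e_i^*)+\mu\Bigl(\sum_i2^{-e_i}-\sum_i2^{-e_i^*}\Bigr).
\]
The first term is at most $E$, since the tight layout costs at least the optimum.
The second is at most $\mu(2^D-(2^D-z))$.
\end{proof}

Let $a$ and $b$ be integers with $a<b<2a$. The \emph{period} $\Pi$ consists of
$2b$ runs of length $a$ followed by $2a$ runs of length $b$. Each kind of run
accounts for half of $|\Pi|=4ab$. Put
\[
  \mu_1=\frac{4ab}{2a+b},\qquad
  \mu_2=\frac{4ab}{a+b},\qquad
  \rho_1=\frac{2a-b}{2a+b},\qquad
  \rho_2=\frac{b-a}{b+a}.
\]
Then $b<\mu_1<2a<\mu_2<2b$. So the $\mu_1$-penalties vanish when all runs have
depth~$D$. In that case a period fills $p_1=2a+2b$ cells of depth $D$. The
$\mu_2$-penalties vanish when the runs of length $a$ have depth $D+1$ and those
of length $b$ have depth~$D$. In that case a period fills $p_2=2a+b$ cells of
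depth $D$. Thus $\Pi^q$ is $(\mu_i,z)$-tight whenever $2^D-z\le p_iq\le2^D$.

\begin{lemma}\label{lem:period}
Assign depths to the runs of $\Pi$ in two ways that differ by a constant. Let
$x_1$ be the total $\mu_1$-penalty of the first assignment, and $x_2$ the total
$\mu_2$-penalty of the second. Then
\[
  x_1/\rho_1+x_2/\rho_2 ~\ge~ 2ab .
\]
\end{lemma}

\begin{proof}
Direct calculation gives
\begin{align*}
  f_{\mu_1}(a,1)-f_{\mu_1}(a,0)&=a\rho_1, &
  f_{\mu_2}(a,0)-f_{\mu_2}(a,1)&=a\rho_2,\\
  f_{\mu_1}(b,-1)-f_{\mu_1}(b,0)&=b\rho_1, &
  f_{\mu_2}(b,1)-f_{\mu_2}(b,0)&=b\rho_2 .
\end{align*}
Write the two depths of a run as $D+e$ and $D+e+c$, where $c$ is the same for all
runs. If $c\le0$, each run of length $a$ has $e\ge1$ or $e+c\le0$. By the first
line and convexity, it contributes at least $a$ to $x_1/\rho_1+x_2/\rho_2$. If
$c\ge1$, each run of length $b$ has $e\le-1$ or $e+c\ge1$. By the second line, it
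contributes at least $b$. In both cases the contributions add up to at least
$2ab$.
\end{proof}

A period is \emph{intact} after a reduction if it lies within a single resulting
run. However the sort is then completed, the depths within an intact period are
determined up to a constant. So Lemma~\ref{lem:period} applies to any two
completions. A reduction of $\Pi^q$ to at most $h$ runs leaves at least $q-h$
periods intact.

\subsection{Lower bound proofs}

In each proof there are two inputs $S_1$ and $S_2$. We write $n_i$ for $|S_i|$
and $E_i$ for the excess of the sort on $S_i$.

\begin{proof}[Proof of Theorem~\ref{thm:blockLower}]
We may assume $\epsilon<\gamma$. As $b/a\to\sqrt2$, both $\rho_1$ and $\rho_2$
tend to $3-2\sqrt2=4\gamma$. Choose $a$ and $b$ so that both are at least
$4\gamma-\epsilon$, and let $\delta=\epsilon/p_1$.

The list $U=\Pi^N$ consists of exactly $p_1$ blocks. Let $S_i$ consist of
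$\lfloor2^D/(p_iN)\rfloor$ copies of~$U$. It is $(\mu_i,z)$-tight for $z=p_1N$.
The sort reduces every copy of $U$ in the same way, leaving at least
$N-p_1h\ge(1-\epsilon)N$ of its periods intact.

By Lemma~\ref{lem:penalty}, some copy of $U$ in $S_i$ has $\mu_i$-penalty at most
$4abN(E_i+\mu_iz)/n_i$. Apply Lemma~\ref{lem:period} to corresponding intact
periods of these two copies. We get
\[
  \frac{E_1+\mu_1z}{\rho_1n_1}+\frac{E_2+\mu_2z}{\rho_2n_2}
  ~\ge~\frac{1-\epsilon}2 .
\]
Hence $\max_iE_i/n_i\ge(\gamma-\epsilon/4)(1-\epsilon)-o(1)$ as $D\to\infty$.
This exceeds $\gamma-\epsilon$ for large~$D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onepassLower}]
Take $a=2$ and $b=3$. Then $|\Pi|=24$, and
\[
  p_1=10,\quad p_2=7,\quad \mu_1=24/7,\quad \mu_2=24/5,\quad
  \rho_1=1/7,\quad \rho_2=1/5 .
\]
Suppose $S_i$ is $(\mu_i,z)$-tight and both inputs begin with $\Pi^q$. If the sort
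is told $n$, suppose also that $n_1=n_2$. With the same random bits, the two
executions agree up to and including the push of the last run of $\Pi^q$. Let $h$
be the number of stack entries at that moment. Lemmas \ref{lem:penalty}
and~\ref{lem:period} give $7(E_1+\mu_1z)+5(E_2+\mu_2z)\ge12(q-h)$, that is,
\begin{equation}\label{eq:two}
  7E_1+5E_2 ~\ge~ 12(q-h-4z).
\end{equation}
This holds for each choice of random bits, and so also in expectation.

If the sort is not told $n$, let $q=\lfloor2^D/10\rfloor$, $S_1=\Pi^q$,
$S_2=\Pi^{\lfloor2^D/7\rfloor}$ and $z=10$. Then $h=o(q)$ and
$7n_1+5n_2=(99/7+o(1))\cdot24q$. By~(\ref{eq:two}),
$\max_iE_i/n_i\ge7/198-o(1)$.

If the sort is told $n$, let $q=2\lfloor2^D/50\rfloor$. Let $S_1$ be $\Pi^q$
followed by $15q$ runs of length~$3$, and let $S_2$ be $\Pi^q$ followed by $9q$
runs of length~$5$. Then $n_1=n_2=69q$. A run of length $3$ has no
$\mu_1$-penalty at depth $D$, and a run of length $5$ has no $\mu_2$-penalty at
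depth $D-1$. The two penalty-free layouts fill $10q+15q$ and $7q+18q$ cells of
depth $D$. The second needs no padding because $7q$ is even. So $S_i$ is
$(\mu_i,50)$-tight, and (\ref{eq:two}) gives
\begin{equation}\label{eq:known}
  \max(E_1,E_2) ~\ge~ q-h-200 .
\end{equation}
For $h=o(q)$, this is $(1/69-o(1))n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratioLower}]
We use the last pair of inputs. Their penalty-free layouts show that
$\opt(S_i)\le69qD$.

For (a), take the least $D$ for which $q\ge2(k(69q)^{1-\delta}+200)$. Then
$D=O(\log k)$. By~(\ref{eq:known}), one of the inputs has excess at least $q/2$.
So the ratio is at least $1+1/(138D)$.

For (b), take $D=20k$, so that $q\ge2^{20k}/26$. If $h<q/2$, then
(\ref{eq:known}) gives excess at least $q/3$. The ratio is then at least
$1+1/(207D)$, as required.

Suppose instead that $h\ge q/2$, and let $Q_1,\ldots,Q_h$ be the stack entries at
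that moment. In the final merge tree for $S_1$, regard the $Q_i$ as leaves, delete
the later runs, and contract unary nodes. This increases no depth.

\begin{claim}
In the resulting tree, the path from the root to $Q_i$ turns left at most $k-1$
times.
\end{claim}

Each left turn leaves a subtree hanging on the right, and this subtree contains
some $Q_j$ with $j>i$. When $Q_i$ is first merged, there are at most $k-1$ stack
entries above it. Together they contain $Q_{i+1},\ldots,Q_h$. The leaves that
belong to one such entry all lie in the same hanging subtree. The claim follows.

Let $d=300D$. Pad each path of length at most $d$ with right turns until it has
length~$d$. Distinct leaves give distinct strings, so by the claim at most
\[
  \sum_{j\le k}\binom dj ~\le~ (6000\,\mathrm e)^k ~<~ 2^{14k} ~\le~ q/4
\]
leaves have depth at most $d$. At least $q/4$ of the $Q_i$ are therefore deeper,
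and each has length at least~$2$. The merge cost exceeds $150qD$, so the ratio
exceeds~$2$.
\end{proof}

\section{The hedged merge sort}\label{sec:hedged}

We now show that the periodic lists of Section~\ref{sec:lower} are the worst
case.

\begin{theorem}\label{thm:main}
Let $T\ge2$ be an integer and let $K=4T^{4T^2}$. Every list $B$ has a reduction to
at most $K$ runs with loss at most $(\gamma+22/T)|B|$. For fixed $T$, such a
reduction can be found in polynomial time.
\end{theorem}

We call it the \emph{hedged reduction} of $B$. Algorithm~\ref{alg:hedged} applies
it to blocks of growing size, so that it does not need to know~$m$.

\begin{algorithm}
\begin{algorithmic}[1]
\Procedure{HedgedSort}{$S$}
  \State $i\gets1$
  \While{there are unread runs}
    \State Push the next $i$ runs, or all the unread runs if there are fewer
    \State Apply the hedged reduction to the runs just pushed
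    \State $i\gets i+1$
  \EndWhile
  \State Merge the stack entries in an optimal order
\EndProcedure
\end{algorithmic}
\caption{The hedged merge sort. The parameter $T$ is fixed.}
\label{alg:hedged}
\end{algorithm}

\begin{theorem}\label{thm:sorts}
Fix $\epsilon>0$. There is a deterministic one-pass sort with height $O(\sqrt m)$
and excess at most $(\gamma+\epsilon)n$ on every input. There is also a constant
$h$ such that, for every $N$, some $(N,h)$-blockwise sort has excess at most
$(\gamma+\epsilon)n$ on every input.
\end{theorem}

\begin{proof}
Take $T\ge\max(2,22/\epsilon)$. For the first statement use
Algorithm~\ref{alg:hedged}. It forms at most $\sqrt{2m}+1$ blocks, each with at
most that many runs. So its height is at most $(K+1)(\sqrt{2m}+1)$. For the second
statement take $h=K$, apply the hedged reduction to each block, and finish
optimally. In both cases Lemma~\ref{lem:add} bounds the excess.
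\end{proof}

By Theorem~\ref{thm:blockLower}, no smaller constant can replace $\gamma$ in
Theorem~\ref{thm:main}, however large the constant $K$ is allowed to be.

\subsection{Upper bound --- preliminaries}

Fix $T$. We will cut $B$ into short pieces and reduce each piece to $O(T)$ runs,
all meant to lie at the same depth. The context then affects a piece through one
number only: the price $\lambda$ of a unit of width in the layout.

\begin{definition}
Let $P$ be a list, and let $F(t)$ be the least cost of reducing $P$ to at most $t$
runs. An \emph{option} for $P$ is a pair of integers $(t,j)$ with
$T\le t\le2T+1$. Its \emph{cost} is $F(t)+j|P|$ and its \emph{width} is
$t2^{-j}$. For a \emph{price} $\lambda>0$, define
\begin{align*}
  A_t(\lambda)&=\min_{j\in\mathbb Z}\bigl(F(t)+j|P|+\lambda t2^{-j}\bigr),\\
  A(\lambda)&=\min_{T\le t\le2T+1}A_t(\lambda),\\
  g_t(\lambda)&=A_t(\lambda)-A(\lambda).
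\end{align*}
A value $t$ is \emph{useful} if $g_t(\lambda)=0$ for some $\lambda$.
\end{definition}

Option $(t,j)$ stands for reducing $P$ to at most $t$ runs and reserving $t$ cells
of depth $j$ for them. We must choose $t$ now, but $j$ can wait until the context
is known. The gap $g_t(\lambda)$ is what the choice of $t$ costs if the price
turns out to be~$\lambda$.

For fixed $t$, an option of width $\kappa$ attains $A_t(\lambda)$ exactly when
\begin{equation}\label{eq:range}
  |P|~\le~\lambda\kappa~\le~2|P| .
\end{equation}
The functions $A_t$ and $A$ are increasing, and both grow by exactly $|P|$ when
$\lambda$ is doubled. With~(\ref{eq:range}), this gives three properties:
\begin{itemize}
\item[(G1)] $g_t(2\lambda)=g_t(\lambda)$.
\item[(G2)] If $t$ is useful, then $g_t(\lambda)\le|P|$ for all $\lambda$.
\item[(G3)] If $\lambda\le\lambda'\le(1+1/T)\lambda$, then
  $g_t(\lambda')\le g_t(\lambda)+2|P|/T$.
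\end{itemize}

The proof of Theorem~\ref{thm:main} rests on three lemmas.
Lemma~\ref{lem:hedge} hedges against the unknown price, and it is the source of
the constant~$\gamma$. Lemma~\ref{lem:option} shows that no layout is much better
than the best option. Lemma~\ref{lem:pack} turns options back into a layout.

\begin{lemma}\label{lem:hedge}
For every list $P$ and finite set $\Lambda$ of prices, there is a probability
distribution on the useful values of $t$ such that
$\mathbb E\,g_t(\lambda)\le\gamma|P|$ for all $\lambda\in\Lambda$.
\end{lemma}

\begin{lemma}\label{lem:option}
Suppose $P$ has a layout of cost $C$ in an interval of width $w$. Let $\tau>0$,
and let $H$ be the total length of the runs of $P$ that are longer than $\tau$.
Then for every $\lambda$,
\[
  A(\lambda)~\le~C+(1+2/T)\lambda w+2T\tau+H\log(2T).
\]
\end{lemma}

\begin{lemma}\label{lem:pack}
Let $P_1,\ldots,P_q$ be lists with $|P_i|\le s$ and $\sum_i|P_i|=W$. Reduce each
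$P_i$ as cheaply as possible to at most $t_i$ runs, where $T\le t_i\le2T+1$. Let
$J$ be an interval of width $(1+1/T)v$. Then there are a price $\lambda\le2W/v$ and
a layout in $J$ of the concatenated reduced lists such that the reductions and the
layout together cost at most
\[
  \sum_iA^{(i)}_{t_i}(\lambda)-\lambda v+s .
\]
Here the superscript $(i)$ refers to $P_i$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:hedge}]
Divide all lengths, costs and prices by $|P|$, so that $|P|=1$. For each price
$\lambda$, select an option $(t(\lambda),j(\lambda))$ that attains $A(\lambda)$.
Do this so that doubling $\lambda$ preserves $t$ and increases $j$ by one. Let
$\kappa(\lambda)$ be the width of the selected option, and put
\[
  \psi(\lambda)~=~\tfrac12\log\bigl(\lambda/\kappa(\lambda)\bigr)\bmod 1 .
\]
This point of the circle $\mathbb R/\mathbb Z$ does not move when $\lambda$ is
doubled.

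\begin{claim}\label{clm:pair}
If $\psi(\lambda_0)$ and $\psi(\lambda_1)$ are at distance $\delta\in[0,1/2]$ on
the circle, then
\[
  g_{t(\lambda_0)}(\lambda_1)+g_{t(\lambda_1)}(\lambda_0)
  ~\le~2(1-2^{-\delta})^2~\le~8\gamma\delta .
\]
\end{claim}

Call the left side $G$. By (G1), we may assume $\lambda_0\le\lambda_1<2\lambda_0$.
If $\lambda_0=\lambda_1$, then $G=0$, so assume they differ. Let the two selected
options have costs $C_0,C_1$ and widths $\kappa_0,\kappa_1$. An optimal option at
a higher price is never wider than an optimal option at a lower price. Applied to
$\lambda_0<\lambda_1<2\lambda_0$, this gives $\kappa_0/2\le\kappa_1\le\kappa_0$.
Set
\[
  x=\lambda_1/\lambda_0\in(1,2),\qquad
  y=\kappa_1/\kappa_0\in[\tfrac12,1],\qquad
  u=\lambda_0\kappa_0 .
\]
Then $\theta=\frac12\log(x/y)$ lies in $(0,1)$, and
$\delta=\min(\theta,1-\theta)$.

At price $\lambda_1$ we may use the first option as it is, or one level deeper. At
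price $\lambda_0$ we may use the second option as it is, or one level shallower.
Writing $z_+$ for $\max(z,0)$, we obtain
\begin{align*}
  g_{t(\lambda_0)}(\lambda_1)&\le
    C_0+\lambda_1\kappa_0-(\lambda_1\kappa_0/2-1)_+-C_1-\lambda_1\kappa_1,\\
  g_{t(\lambda_1)}(\lambda_0)&\le
    C_1+\lambda_0\kappa_1-(1-\lambda_0\kappa_1)_+-C_0-\lambda_0\kappa_0 .
\end{align*}
The costs $C_0$ and $C_1$ cancel in the sum:
\begin{equation}\label{eq:G}
  G~\le~u(x-1)(1-y)-(ux/2-1)_+-(1-uy)_+ .
\end{equation}
We eliminate $u$ in two ways, using $z_+\ge\beta z$ for $0\le\beta\le1$. Let
\[
  \beta_1=2\Bigl(1-\frac1x\Bigr)(1-y),\qquad
  \beta_2=2\Bigl(1-\frac x2\Bigr)\Bigl(1-\frac1{2y}\Bigr).
\]
Both lie in $[0,1/2]$. From (\ref{eq:G}),
\begin{align*}
  G&~\le~u(x-1)(1-y)-\beta_1(ux/2-1)~=~\beta_1,\\
  G&~\le~u(x-1)(1-y)-(ux/2-1)-(1-\beta_2)(1-uy)~=~\beta_2 .
\end{align*}
For $p,p'\ge0$ we have $(1-p)(1-p')\le(1-\sqrt{pp'})^2$. Therefore
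$\beta_1\le2(1-2^{-\theta})^2$ and $\beta_2\le2(1-2^{-(1-\theta)})^2$. This proves
the first inequality of the claim. The function $2(1-2^{-\delta})^2$ is convex on
$[0,1]$, vanishes at $0$, and equals $3-2\sqrt2=4\gamma$ at $1/2$. This proves the
second inequality, and so Claim~\ref{clm:pair} holds.

Now let $\lambda_0$ and $\lambda_1$ be independent samples from an arbitrary
distribution on $\Lambda$. A uniformly random half of the circle separates two
points at distance $\delta$ with probability $2\delta$. On the other hand, any
fixed half separates $\psi(\lambda_0)$ from $\psi(\lambda_1)$ with probability
$2p(1-p)\le1/2$, where $p$ is the probability that it contains $\psi(\lambda_0)$.
Hence $\mathbb E\,\delta\le1/4$. By Claim~\ref{clm:pair} and symmetry,
\[
  \mathbb E\,g_{t(\lambda_0)}(\lambda_1)~\le~4\gamma\,\mathbb E\,\delta~\le~\gamma .
\]
Thus, against every distribution on $\Lambda$, some useful $t$ has expected gap at
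most~$\gamma$. The lemma follows from the minimax theorem for finite games.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:option}]
Choose $j$ with $T\le w2^j<2T$. Take the interval to be half-open, and let $t$ be
the number of cells of depth $j$ that meet it. Then $w2^j\le t<w2^j+2$. So $(t,j)$
is an option, and its width is at most $(1+2/T)w$.

Move each run of depth $d<j$ into a cell of depth $j$ inside its old cell. For
these runs the numbers $2^{j-d}$ sum to less than $2T$. Hence each $j-d$ is less
than $\log(2T)$, and the numbers $j-d$ sum to less than $2T$. The cost therefore
rises by at most $H\log(2T)$ for the runs longer than $\tau$, and by at most
$2T\tau$ for the others.

Every run now lies within one of the $t$ cells. Merging the runs in each cell as
the layout dictates reduces $P$ to at most $t$ runs. So $F(t)+j|P|$ is at most the
cost of the new layout, and the lemma follows.
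\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
We maintain options $(t_i,j_i)$, of widths $\kappa_i$, that attain
$A^{(i)}_{t_i}(\lambda)$. Start with $\lambda<W/v$, so that $\sum_i\kappa_i>v$
by~(\ref{eq:range}), and raise $\lambda$ continuously. Whenever
$\lambda\kappa_i=2|P_i|$, increase $j_i$ by one. If several indices qualify at the
same price, treat them one at a time. Stop as soon as $\sum_i\kappa_i\le v$.

Just before the last increase, the total width was greater than $v$. Hence
$\lambda v\le2W$ by~(\ref{eq:range}). That increase lowered
$\lambda\sum_i\kappa_i$ by some $|P_i|\le s$. Hence
$\lambda\sum_i\kappa_i\ge\lambda v-s$ at the end. The total cost of the options is
$\sum_iA^{(i)}_{t_i}(\lambda)-\lambda\sum_i\kappa_i$, which is within the stated
bound.

Finally, any interval of width $(t_i+1)2^{-j_i}\le(1+1/T)\kappa_i$ contains $t_i$
cells of depth~$j_i$. There is room in $J$ for such intervals side by side. Place
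the runs of the $i$-th reduced list in the cells of the $i$-th interval.
\end{proof}

\subsection{Upper bound proof}

A long run can create different prices on its two sides, so we must hedge
separately between each two consecutive long runs. The first step is to choose a
threshold for ``long'' near which $B$ has little weight.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0\le i<T^2$, let $s_i=|B|\,T^{-4i-2}$. The ranges $(s_i/T^2,\,s_iT^2]$ are
disjoint. So for some $s=s_i$, the runs with lengths in $(s/T^2,\,sT^2]$ have total
length at most $|B|/T^2$. Fix this $s$, and put $\tau=s/T^2$.

Call a run \emph{long} if its length exceeds $s$. At most $|B|/(sT^2)$ runs are
longer than $sT^2$, and at most $|B|/(sT^2)$ have length in $(s,sT^2]$. The
reduction leaves the long runs alone. A \emph{stretch} is a maximal nonempty
sequence of consecutive runs that are not long. Since $sT^2\le|B|$, there are at
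most $3|B|/(sT^2)$ stretches.

Cut each stretch greedily into \emph{pieces} of length at most $s$. Two
consecutive pieces have total length greater than $s$, so a stretch of length $W$
has at most $2W/s+1$ pieces. Altogether there are at most $3|B|/s$ pieces.

\begin{claim}\label{clm:choose}
Let a stretch of length $W$ have pieces $P_1,\ldots,P_q$. One can choose
$t_1,\ldots,t_q$ so that, for every price $\lambda$,
\[
  \sum_ig^{(i)}_{t_i}(\lambda)~\le~(\gamma+2/T)W+Ts .
\]
\end{claim}

Let $\Lambda=\{1+j/T:0\le j<T\}$. Introduce a variable $x_{i,t}\ge0$ for each $i$
and each $t$ that is useful for $P_i$. Impose the constraints
\[
  \sum_tx_{i,t}=1\quad(1\le i\le q),\qquad\qquad
  \sum_{i,t}x_{i,t}\,g^{(i)}_t(\lambda)\le\gamma W\quad(\lambda\in\Lambda).
\]
By Lemma~\ref{lem:hedge}, they define a nonempty polytope. At a vertex, at most
$q+T$ variables are nonzero. So for all but at most $T$ indices $i$, some
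$x_{i,t}$ equals~$1$, and we let $t_i$ be that~$t$. For the other indices, let
$t_i$ be any useful value. The gaps are nonnegative, so by (G2) their sum is at
most $\gamma W+Ts$ for each $\lambda\in\Lambda$. By (G1) and (G3), the bound at
any other price is larger by at most $2W/T$. This proves Claim~\ref{clm:choose}.

The hedged reduction makes this choice in every stretch, and reduces each piece
$P_i$ as cheaply as possible to at most $t_i$ runs. The resulting list $B'$ has at
most
\[
  (2T+1)\frac{3|B|}s+\frac{2|B|}{sT^2}~\le~(6T+4)\,T^{4T^2-2}~\le~K
\]
runs. The values $F(t)$ come from the usual dynamic program over sublists. The
functions $A_t$ are piecewise linear with rational coefficients, and by (G1) they
need only be examined on $[1,2]$. A vertex is found by linear programming. So the
construction takes polynomial time.

It remains to bound the loss. Fix $L$ and $R$, and take an optimal layout of $LBR$
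in $[0,1)$. We turn it into a layout of $LB'R$. The long runs and the runs of $L$
and $R$ keep their cells.

Consider a stretch of length $W$ with pieces $P_1,\ldots,P_q$. Let $C$ be its cost
in the optimal layout, and let $H$ be the total length of its runs that are longer
than $\tau$. Let $J$ be the interval that it spans, and write the width of $J$ as
$(1+1/T)v$. Lemma~\ref{lem:pack} supplies a price $\lambda\le2W/v$ and a layout of
the reduced stretch in~$J$. Let $C'$ be the cost of this layout plus the cost of
reducing the pieces.

In the optimal layout the pieces span disjoint subintervals of $J$. Summing
Lemma~\ref{lem:option} over them gives
\[
  \sum_iA^{(i)}(\lambda)~\le~C+(1+2/T)(1+1/T)\lambda v+2T\tau q+H\log(2T).
\]
Since $(1+2/T)(1+1/T)\le1+4/T$, Lemma~\ref{lem:pack} and Claim~\ref{clm:choose}
yield
\begin{align*}
  C'&~\le~\sum_iA^{(i)}(\lambda)+\sum_ig^{(i)}_{t_i}(\lambda)-\lambda v+s\\
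    &~\le~C+(\gamma+10/T)W+(T+1)s+2T\tau q+H\log(2T).
\end{align*}
Now sum over the stretches. The bound on the number of stretches shows that the
terms $(T+1)s$ total at most $5|B|/T$. The bound on the number of pieces shows
that the terms $2T\tau q$ total at most $6|B|/T$. By the choice of $s$, the values
$H$ total at most $|B|/T^2$. As $\log(2T)\le T$, the last terms total at most
$|B|/T$.

Therefore the cost of the reduction plus $\opt(LB'R)$ is at most
$\opt(LBR)+(\gamma+22/T)|B|$. The reduction was chosen without reference to $L$
and $R$, so this proves Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion and open questions}\label{sec:conclude}

Merging a block without seeing its context costs $(3-2\sqrt2)/4$ per element in
the worst case. A one-pass sort knows slightly more than a blockwise sort, since
it knows what it has already read. Our bounds show that this knowledge is worth
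less than $0.008$ per element.

\begin{question}
What is the least $c$ such that a one-pass sort of height $o(m)$ can have excess at
most $(c+o(1))n$? How much smaller is it when the sort is told $n$?
\end{question}

Our lower bounds apply to logarithmic stacks, but Algorithm~\ref{alg:hedged} does
not fit in one. Applying hedged reductions at several levels lowers the height,
but our analysis then charges $\gamma+\epsilon$ per element for every level.

\begin{question}
Can a one-pass sort of height $O(\log n)$ have excess at most
$(\gamma+\epsilon)n$? Can $K$ in Theorem~\ref{thm:main} be polynomial in $T$?
\end{question}

Finally, by Theorem~\ref{thm:ratioLower}(a), a family of $k$-aware sorts can improve
on the order of Jug\'e's bound only by letting the stack grow very tall.

\begin{question}
Are there $k$-aware sorts, of unrestricted height, with ratio $1+k^{-\Omega(1)}$?
\end{question}

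\end{document}
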